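\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

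\begin{document}
\title{Viscosity-independent synchronisation for scalar conservation laws with Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stochastic scalar conservation laws with Dirichlet boundary conditions synchronise exponentially fast, with constants that depend neither on the viscosity nor on the initial conditions. This holds in any dimension, for a class of coercive fluxes that contains all nonlinear polynomials, if one Brownian mode of the noise is positive and dominates the others on the boundary. For Burgers-type fluxes on an interval, one non-negative mode with arbitrarily small support is enough. In two dimensions we show that a mode which vanishes on the boundary can lead to a polynomial rate. At fixed viscosity we prove exponential synchronisation for every $C^1$ flux, with no condition on its growth.
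\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We study the stochastic scalar conservation law
\begin{equation}\label{e:main}
\partial_t u+\diver A(u)-\nu\Delta u=\xi\;,\qquad u(0,\cdot)=u_0\;,\qquad u\big|_{(0,\infty)\times\partial\mD}=0
\end{equation}
on a bounded domain $\mD\subseteq\RR^d$. Here $A\colon\RR\to\RR^d$ is the flux, $\xi$ is an additive noise that is white in time, and $\nu\in(0,1]$ is the viscosity. For two solutions $u,v$ driven by the same noise we look for a bound
\begin{equation}\label{e:aim}
\EE\sup_{u_0,v_0}\|u_t-v_t\|_{L^1}\le Ce^{-\mu t}\;,\qquad\forall t\ge1\;,
\end{equation}
in which $C$ and $\mu>0$ do not depend on $\nu$.

On the torus, exponential convergence is understood in two separate regimes. For fixed $\nu>0$ it goes back to Sinai \cite{Sin91}, whose lower bound on the rate degenerates as $\nu\to0$. For $\nu=0$ and convex flux it comes from the hyperbolicity of minimisers \cite{EKMS00,Bor18}. Boritchev \cite{Bor16} obtained rates that are uniform in $\nu$ for convex fluxes, but they are slower than exponential. The only uniform exponent that we are aware of is due to Khanin, Zhang and Zhang \cite{KZZ21}, who treat a Hamilton--Jacobi equation with quadratic Hamiltonian and deterministic, time-periodic kicks.

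With Dirichlet boundary and fixed viscosity, mixing was derived from controllability in \cite{Shi18,DjS22}. For $\nu=0$, Dong, Zhang and Zhang \cite{DZZ20} proved a polynomial rate for fluxes with odd and increasing components, allowing for multiplicative noise. The work closest to ours is by Djurdjevac and Rosati \cite{DR22}. They fix $\nu=1$ and prove almost sure exponential synchronisation with no non-degeneracy condition on the noise. The flux is required either to be coercive in each component, in which case the result is uniform in the initial conditions, or to grow polynomially. Their contraction is produced by viscous dissipation at the boundary, and they point out that it cannot be uniform in $\nu$. For coercive fluxes and suitable noises they conjecture uniform polynomial bounds in the spirit of \cite{Bor16}.

We show that under a positivity condition on the noise the uniform rate is in fact exponential (Theorem~\ref{thm:main}). Under a weaker condition we obtain uniform stretched exponential or polynomial rates (Theorem~\ref{thm:sub}), and an example shows that the polynomial regime does occur (Proposition~\ref{prop:ex}). At fixed viscosity we keep the noise degenerate and remove both of the hypotheses that \cite{DR22} places on the flux (Theorem~\ref{thm:fixed}).

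Since \eqref{e:main} preserves order, the left side of \eqref{e:aim} equals the oscillation of the map $u_0\mapsto\EE\int u_t$. This involves only the law of a single solution, so we may drive two solutions by different noises. It is enough to do so in a way that reverses their order with positive probability. This principle is not new: it is the splitting condition of Dubins and Freedman \cite{DF66} and the swap condition of Butkovsky and Scheutzow \cite{BS20}, see also \cite{FGS17}. The difficulty here is at the boundary, where all solutions vanish and the noise makes them change sign on small scales. We drive one solution by the reflection of the noise of the other, as in \cite{LR86}, and stop at a cone time of the Brownian motion \cite{Bur85}. At that time one solution is non-negative and the other is non-positive on the entire domain, whatever the viscosity. In one dimension we argue differently, and let the noise create a wave that carries the difference of two solutions out of the domain.

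Some questions remain. For $d\ge2$ we do not know whether the condition \eqref{e:dom} below is needed for an exponential rate, and we prove no uniform rate if every combination of the modes changes sign. Moreover, the part of our forcing that is not Brownian is bounded, whereas in the coercive case \cite{DR22} allows it to be an unbounded stationary process.

\subsection*{Notation and conventions}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\mD)$, $|E|$ for the Lebesgue measure of a set $E$, $y_+=\max\{y,0\}$ and $\osc G=\sup G-\inf G$. Spatial integrals are over $\mD$ unless stated otherwise. We set $\ee=(1,0,\dots,0)\in\RR^n$. The constants $c,C>0$ may change from line to line.

\section{Main results}

The first assumption is in force throughout.

\begin{assumption}\label{a:basic}
We require the following.
\begin{enumerate}
\item \textbf{(Domain and viscosity)} The domain $\mD\subseteq\RR^d$ is open and bounded with $C^2$ boundary, and $\nu\in(0,1]$.
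\item \textbf{(Nonlinearity)} $A\in C^1(\RR;\RR^d)$.
\item \textbf{(Noise)} For a two-sided standard Brownian motion $B=(B^k)_{k=1}^n$,
\[
\xi(t,x)=\psi_0(t,x)+\sum_{k=1}^n\psi_k(x)\dot B^k_t\;,
\]
where $\psi=(\psi_1,\dots,\psi_n)\in L^\infty(\mD;\RR^n)$ and $\psi_0$ is deterministic and measurable, with $|\psi_0|\le\Psi$ for a constant $\Psi$.
\end{enumerate}
\end{assumption}

For estimates that are uniform in $\nu$ we need more.

\begin{assumption}\label{a:coerc}
In addition to Assumption~\ref{a:basic}:
\begin{enumerate}
\item \textbf{(Coercivity)} There exist $R_0>0$, vectors $e_+,e_-\in\RR^d$ and a continuous non-decreasing function $a\colon[0,\infty)\to(0,\infty)$ such that
\[
e_\pm\cdot A'(u)\ge|A'(u)|\ge a(|u|)\quad\text{for }\pm u\ge R_0\;,\qquad\int_1^\infty\frac{\mathrm{d}r}{r\,a(r)}<\infty\;.
\]
\item \textbf{(Regularity of the modes)} $\psi\in C^2(\overline\mD;\RR^n)$.
\end{enumerate}
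\end{assumption}

The condition $A_i'(u)\,\mathrm{sign}(u)\ge\alpha|u|-\beta$ for all $i$, with $\alpha>0$, which is used in \cite{DR22}, implies coercivity with $e_\pm=\pm(1,\dots,1)$. Every polynomial flux of degree at least two is also coercive, because $A'(u)/|A'(u)|$ converges as $u\to\pm\infty$. No convexity is assumed.

All our constants depend on $\psi_0$ only through $\Psi$. By conditioning, $\psi_0$ may therefore be random, if it is bounded by $\Psi$ and independent of $B$. By rotating $B$, the mode $\psi_1$ that is singled out below may be any normalised linear combination of the original modes.

We solve the equation path by path. Set
\[
\zeta_t=\psi\cdot B_t\;,\qquad\mL V=\partial_t(V-\zeta)+\diver A(V)-\nu\Delta V\;.
\]

\begin{definition}
A solution on $[s,T]$ is a bounded function $u\in C([s,T];L^2)\cap L^2([s,T];H^1_0)$ such that $\mL u=\psi_0$ in the sense of distributions.
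\end{definition}

\begin{proposition}\label{prop:wp}
Almost surely, for all $s\in\ZZ$ and $u_0\in L^\infty$ there is a unique solution $t\mapsto S_{s,t}u_0$, $t\ge s$, that equals $u_0$ at time $s$. It is a measurable function of $u_0$ and of the increments of $B$ on $[s,t]$, and
\begin{equation}\label{e:contr}
\|(S_{s,t}u_0-S_{s,t}v_0)_+\|_1\le\|(u_0-v_0)_+\|_1\;.
\end{equation}
Under Assumption~\ref{a:coerc} there exist $C>0$ and a decreasing function $h\colon(0,\infty)\to(0,\infty)$, which depend only on $\mD,A,\psi$, such that
\begin{equation}\label{e:cdi}
\sup_{u_0\in L^\infty}\|S_{s,t}u_0\|_\infty\le C\Big(1+\Psi+h(t-s)+\sup_{s\le r\le t}|B_r-B_s|\Big)\;,\qquad\forall t>s\;.
\end{equation}
\end{proposition}

By \eqref{e:contr} the map $S_{s,t}$ preserves order and is a contraction in $L^1$, so it extends to $L^1$ by continuity. The extension does not change the diameter
\[
\dd_{s,t}=\sup_{u_0,v_0\in L^\infty}\|S_{s,t}u_0-S_{s,t}v_0\|_1\;,
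\]
which is non-increasing in $t$. Our main result is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{a:coerc}, suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The mode $\psi_1$ is strictly positive on $\overline\mD$, and
\begin{equation}\label{e:dom}
(n-1)\sum_{k=2}^n\psi_k^2<\psi_1^2\qquad\text{on }\partial\mD\;.
\end{equation}
\item[(ii)] We have $\mD=(0,1)$ and $e_\pm=\pm1$, and $\psi_1$ is non-negative and not identically zero.
\end{enumerate}
Then there exist $C,\mu>0$, depending only on $\mD,A,\psi,\Psi$, such that for every $\nu\in(0,1]$
\[
\EE\,\dd_{0,t}\le Ce^{-\mu t}\quad\forall t\ge1\;,\qquad\limsup_{t\to\infty}\frac1t\log\dd_{0,t}\le-\mu\quad\text{almost surely}\;.
\]
\end{theorem}

Condition \eqref{e:dom} is automatic if $n=1$, or if $\psi_2,\dots,\psi_n$ vanish on the boundary. In case (ii) these modes are arbitrary. That case covers Burgers' equation with a localised force, and also with a force $\sum_k\sigma_k\sin(k\pi x)\dot B^k$ such that $\sigma_1\neq0$. By lower semicontinuity, any weak limit in $L^1(\Omega\times\mD)$ of $S_{0,t}u_0-S_{0,t}v_0$ as $\nu\to0$ obeys the same bound in expectation. We also obtain a one force, one solution principle.

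\begin{corollary}\label{cor:1f1s}
In the setting of Theorem~\ref{thm:main}, almost surely there is exactly one function $U$ on $\RR\times\mD$ that is a solution on every compact time interval. It satisfies $\EE\sup_{u_0}\|S_{0,t}u_0-U_t\|_1\le Ce^{-\mu t}$ for all $t\ge1$ and $\nu\in(0,1]$.
\end{corollary}

The next result needs only the sign of $\psi_1$.

\begin{theorem}\label{thm:sub}
Under Assumption~\ref{a:coerc}, suppose that $\psi_1\ge0$. Then there exist $c,C>0$, depending only on $\mD,A,\psi,\Psi$, such that for all $\nu,\ve\in(0,1]$ and $t\ge1$
\[
\EE\,\dd_{0,t}\le C\,|\{\psi_1<\ve\}|+C\exp\big\{-c(\ve^2t)^{1/3}\big\}\;.
\]
\end{theorem}

Synchronisation is thus uniform in $\nu$ whenever $\psi_1>0$ almost everywhere. If $\psi_1>0$ on $\overline\mD$, the bound is $C\exp\{-ct^{1/3}\}$, whatever the other modes are. If $\psi_1\ge c\,\mathrm{dist}(\cdot,\partial\mD)$, the bound is $Ct^{-1/2}(\log t)^{3/2}$ for $t\ge2$. In the latter situation one cannot do better than a power of $t$ in general. In particular, positivity on $\overline\mD$ cannot be replaced by positivity on $\mD$ in Theorem~\ref{thm:main}(i), even for $n=1$.

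\begin{proposition}\label{prop:ex}
Let $\mD$ be the unit disc in $\RR^2$, $A(u)=(u^2/2,0)$, $n=1$, $\psi_0=0$ and $\psi_1=1-|x|^2$. Then there is a $c>0$ such that
\[
\liminf_{\nu\to0}\EE\|S_{0,t}\psi_1-S_{0,t}(-\psi_1)\|_1\ge c\,t^{-10}\;,\qquad\forall t\ge1\;.
\]
\end{proposition}

If the constants are allowed to depend on $\nu$, then neither coercivity nor positivity is needed.

\begin{theorem}\label{thm:fixed}
Under Assumption~\ref{a:basic} alone, for each $\nu$ there exist $C,\mu>0$ such that for all $u_0,v_0\in L^2$ and $t\ge0$
\begin{equation}\label{e:fixed}
\EE\|S_{0,t}u_0-S_{0,t}v_0\|_1\le Ce^{-\mu t}\big(1+\|u_0\|_2^2+\|v_0\|_2^2\big)\|u_0-v_0\|_1\;.
\end{equation}
Almost surely, for all $R>0$,
\[
\limsup_{t\to\infty}\frac1t\log\sup_{\|u_0\|_\infty,\|v_0\|_\infty\le R}\|S_{0,t}u_0-S_{0,t}v_0\|_1\le-\mu\;.
\]
Under Assumption~\ref{a:coerc} we also have $\EE\,\dd_{0,t}\le Ce^{-\mu t}$ for $t\ge1$.
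\end{theorem}

This applies to every noise that \cite{DR22} allows in the case of polynomial growth. It drops the growth condition, gives a rate in expectation, and is uniform over bounded sets of initial conditions.

\section{A priori estimates}

In this section we prove Proposition~\ref{prop:wp}. We start with a weighted form of Kato's inequality, from which all our comparison arguments follow.

\begin{lemma}\label{lem:kato}
Let $y\in C([s,t];L^2)\cap L^2([s,t];H^1)$ have non-positive trace on $\partial\mD$ and solve
\[
\partial_ty+\diver(by)-\nu\Delta y=g\;,
\]
with $b$ and $g$ bounded. Let $\chi\ge0$ be Lipschitz on $[s,t]\times\overline\mD$, with $\Delta\chi$ bounded. Then
\[
\Big[\int\chi\,y_+\Big]_s^t\le\int_s^t\!\!\int(\partial_r\chi+b\cdot\nabla\chi+\nu\Delta\chi)\,y_++\int_s^t\!\!\int_{\{y>0\}}\chi\,g\;.
\]
If the trace of $y$ vanishes, the same holds with $|y|$ in place of $y_+$ and $\int_s^t\!\int\chi|g|$ as the last term.
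\end{lemma}

\begin{proof}
Take a convex $\phi_\ve\in C^2(\RR)$ that vanishes on $(-\infty,0]$, with $\phi_\ve'=1$ on $[\ve,\infty)$ and $\phi_\ve''\le2/\ve$. Both $\phi_\ve(y)$ and $\chi\phi_\ve'(y)$ lie in $L^2([s,t];H^1_0)$, and $\partial_ty\in L^2([s,t];H^{-1})$. After a mollification in time, which preserves the sign of the trace, we may test the equation with $\chi\phi_\ve'(y)$. This gives
\begin{align*}
\Big[\int\chi\,\phi_\ve(y)\Big]_s^t=\int_s^t\!\!\int\Big\{&(\partial_r\chi+\nu\Delta\chi)\phi_\ve(y)+(y\,b\cdot\nabla\chi+\chi g)\phi_\ve'(y)\\
&+\chi\phi_\ve''(y)\big(y\,b\cdot\nabla y-\nu|\nabla y|^2\big)\Big\}\;.
\end{align*}
The term in the second line is at most $C|\nabla y|1_{\{0<y<\ve\}}$, so the first claim follows as $\ve\to0$. For the second claim, add the inequalities for $y$ and $-y$.
\end{proof}

We apply the lemma to differences $y=V-u$, for which
\begin{equation}\label{e:b}
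b=\int_0^1A'(u+ry)\ud r\;,\qquad g=\mL V-\mL u\;.
\end{equation}
Call a bounded $V\in C([s,t];L^2)\cap L^2([s,t];H^1)$ a sub-solution if $\mL V$ is a bounded function and $\mL V\le\psi_0$. With $\chi=1$ we see that a sub-solution which lies below a solution at the initial time and on the boundary stays below it. The same goes for super-solutions. If $d=1$, we may also replace $\mD$ by a subinterval.

The next estimate does not involve the flux. It combines the cancellation of the flux in energy estimates, used in \cite{GR00,DR22}, with the method of time-dependent exponents of Gross and Davies--Simon \cite{Gro75,DS84}.

\begin{lemma}\label{lem:sup}
There exist $C>0$ and $\vartheta\in(0,1)$, depending only on $\mD,\nu,\psi,\Psi$, with the following property. If $u$ is an adapted solution on $[0,2]$ with deterministic $u_0\in L^\infty$, then
\begin{equation}\label{e:lyap}
\EE\|u_2\|_2^2\le\vartheta\|u_0\|_2^2+C\;,
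\end{equation}
and there is a random variable $X\ge0$ with $\EE X\le C$ such that
\[
\sup_{0\le t\le2}\|u_t\|_\infty\le e^X(1+\|u_0\|_\infty)\;,\qquad\sup_{1\le t\le2}\|u_t\|_\infty\le e^X(1+\|u_0\|_2)\;.
\]
\end{lemma}

\begin{proof}
We use It\^o's formula for $\int\phi(u_t)$, with $\phi$ smooth and $\phi'(0)=0$, see for example \cite{DMS05}. Since the paths of $u$ are bounded, localisation removes any growth condition on $\phi$ and $A$. The flux does not contribute, because
\[
\int\phi''(u)\nabla u\cdot A(u)=\int\diver Q(u)=0\;,\qquad Q(r)=\int_0^r\phi''A\;.
\]
For $\phi(u)=u^2$, Poincar\'e's inequality shows that $\|u_t\|_2^2$ has drift at most $-c\|u_t\|_2^2+C$. This gives \eqref{e:lyap}.

\textit{Time-dependent exponents.} Let $\pi$ be the normalised Lebesgue measure on $\mD$, and fix $q>1$ such that $H^1$ embeds in $L^{2q}$. If $\int f^2\ud\pi=1$, then Jensen's inequality gives, for $\ve\in(0,1]$,
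\begin{equation}\label{e:lsi}
\begin{aligned}
\int f^2\log f^2\ud\pi&\le\frac1{q-1}\log\int|f|^{2q}\ud\pi\le C+C\log\Big(1+\int|\nabla f|^2\ud\pi\Big)\\
&\le\ve\int|\nabla f|^2\ud\pi+C\big(1+\log\ve^{-1}\big)\;.
\end{aligned}
\end{equation}
For $p\ge2$ let $\phi_p(u)=(1+u^2)^{p/2}$. One checks that $|\phi_p'|\le p\phi_p$ and $|(\phi_p^{1/2})'|^2\le\phi_p''\le p^2\phi_p$. Define
\[
F(t,p)=\frac1p\log\int\phi_p(u_t)\ud\pi\;,
\]
which increases to $\log\|(1+u_t^2)^{1/2}\|_\infty$ as $p\to\infty$. Let $p=p(t)\ge2$ be affine and non-decreasing, and set $f^2=\phi_p(u_t)/\int\phi_p(u_t)\ud\pi$. Then It\^o's formula yields
\begin{equation}\label{e:dF}
\mathrm{d}F(t,p(t))\le\Big\{\frac{\dot p}{p^2}\int f^2\log f^2\ud\pi-\frac\nu p\int|\nabla f|^2\ud\pi+Cp\Big\}\ud t+\mathrm{d}M_t\;,
\end{equation}
where $M$ is a martingale with $\mathrm{d}\langle M\rangle_t\le\sum_{k=1}^n\|\psi_k\|_\infty^2\ud t$.

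\textit{Chaining.} For $j\ge2$ set $p_j=2^{j/2}$. Let $\mathcal I_j$ be the family of intervals in $[0,2]$ with endpoints in $2^{-j-1}\ZZ$ and length $2^{-j-1}$ or $2^{-j}$. On $I=[r,r']\in\mathcal I_j$ let $p$ grow affinely from $p_j$ to $p_{j+1}$, so that $\dot p\le2^jp_j$. Inserting \eqref{e:lsi} with $\ve=\nu2^{-j}$ in \eqref{e:dF}, we find
\[
F(r',p_{j+1})\le F(r,p_j)+Cj2^{-j/2}+M_I\;,\qquad\EE M_I^4\le C2^{-2j}\;,
\]
where $M_I$ is the increment over $I$ of the corresponding martingale. There are at most $2^{j+3}$ intervals in $\mathcal I_j$, so $\EE\max_{I\in\mathcal I_j}|M_I|\le C2^{-j/4}$. Hence
\[
X_1=\sum_{j\ge2}\Big(Cj2^{-j/2}+\max_{I\in\mathcal I_j}|M_I|\Big)
\]
satisfies $\EE X_1\le C$. With $p\equiv2$ in \eqref{e:dF} we also get $\sup_{r\le2}F(r,2)\le F(0,2)+X_2$, where $X_2\ge0$ and $\EE X_2\le C$.

Given $t\in(0,2]$, let $t_j=2^{-j}(\lfloor2^jt\rfloor-1)$. Then $t_j\uparrow t$, and $[t_j,t_{j+1}]\in\mathcal I_j$ as soon as $t_j\ge0$. We sum the previous bound along these intervals. By continuity of $u$ in $L^2$ and Fatou's lemma, $F(t,p)\le\liminf_jF(t_j,p_j)$ for each fixed $p$. Therefore
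\[
\log\|(1+u_t^2)^{1/2}\|_\infty\le F(t_j,p_j)+X_1\qquad\text{for all }j\ge2\text{ with }t_j\ge0\;.
\]
If $t\ge1/4$ we take $j=2$ and use $F(t_2,2)\le F(0,2)+X_2$. If $t<1/4$ we take the $j$ for which $t_j=0$. Both claims follow with $X=X_1+X_2+C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Uniqueness and \eqref{e:contr} follow from Lemma~\ref{lem:kato}. For the rest we may take $s=0$.

\textit{Existence for Lipschitz $A$.} Let $z$ be the variational solution of the linear equation with $A=0$ and $u_0=0$. Its paths lie in $C([0,2];L^2)\cap L^2([0,2];H_0^1)$. They are also bounded. Indeed, if $P_t$ is the Dirichlet semigroup generated by $\nu\Delta$, then
\[
\int_0^tP_{t-r}\psi_k\ud B^k_r=B^k_t\,P_t\psi_k+\int_0^t(B^k_t-B^k_r)\,\partial_rP_{t-r}\psi_k\ud r\;.
\]
Here $B$ is H\"older continuous, and $\|\partial_tP_t\psi_k\|_\infty\le C_\nu t^{-1}\|\psi_k\|_\infty$ by analyticity \cite[Chapter 3]{Lun95}. The equation $\partial_t\varphi+\diver A(\varphi+z)=\nu\Delta\varphi$ for $\varphi=u-z$ is then solved path by path, for all $u_0$, by Picard iteration in $C([0,2];L^2)$. We can write $A(\varphi+z)=A(z)+b\varphi$ with $A(z)$ and $b$ bounded. So $\varphi$ is a weak solution of a linear parabolic equation in divergence form with bounded coefficients and data, and such solutions are bounded \cite[Chapter III, Theorem 7.1]{LSU68}.

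\textit{Existence for general $A$.} Let $A_N$ be a Lipschitz $C^1$ flux that equals $A$ on $[-N,N]$, and fix $R\in\NN$. By Lemma~\ref{lem:sup}, the probability that the solution with flux $A_N$ started from $R$ or from $-R$ leaves $[-N,N]$ before time $2$ is at most $C/\log(N/(1+R))$ for large $N$. Hence almost surely there is an $N$ for which neither leaves. By comparison the same is then true for all $|u_0|\le R$, and these functions solve the original equation. We repeat this for all $R\in\NN$ and all integer starting times, and concatenate. Measurability is inherited from the equations with flux $A_N$.

\textit{Proof of \eqref{e:cdi}.} We use a super-solution that is affine in space up to the noise, as in \cite{DR22}. Fix $T>0$ and set
\[
Z=1+\Psi+\sup_{t\le T}\big(\|\zeta_t\|_\infty+\|\nabla\zeta_t\|_\infty+\|\Delta\zeta_t\|_\infty\big)\;.
\]
Choose an affine function $\ell$ with $\nabla\ell=e_+$ and $1\le\ell\le L$ on $\mD$. Define $h$ by
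\[
t=\int_{h(t)}^\infty\frac{2L\ud r}{r\,a(r/2)}\;,\qquad\text{so that}\quad h(0+)=\infty\;,\quad L\dot h=-\frac h2\,a\Big(\frac h2\Big)\;.
\]
Let $\gamma=\kappa Z+h$ with $\kappa=2\max\{1,R_0,1/a(0)\}$, and let $V=\zeta+\gamma\ell$. Then $V\ge\gamma-Z\ge\gamma/2\ge R_0$. By coercivity,
\[
\diver A(V)=A'(V)\cdot(\gamma e_++\nabla\zeta)\ge|A'(V)|(\gamma-Z)\ge\frac\gamma2\,a\Big(\frac\gamma2\Big)\ge\frac h2\,a\Big(\frac h2\Big)+Z\;.
\]
It follows that $\mL V\ge Z-\nu\Delta\zeta\ge\psi_0$. Moreover $V$ is positive on the boundary, and it exceeds any given solution $u$ at all sufficiently small positive times. Hence $u_T\le V_T$. The lower bound follows by applying this to $-u$, which solves the equation with flux $-A(-\,\cdot\,)$ and noise $-\xi$.
\end{proof}

\section{Synchronisation}

Until Section~\ref{sec:lyap} we work under Assumption~\ref{a:coerc}. Let $\eta(t)$ be the supremum of $\EE\,\dd_{0,t}$ over all $\nu\in(0,1]$ and all $\psi_0$ with $|\psi_0|\le\Psi$. This function is non-increasing, and $\eta(1)<\infty$ by \eqref{e:cdi}. For $s\in\NN$ and $t\ge s+1$ define
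\[
G_{s,t}(f)=\EE\int S_{s,t}f\;,\qquad f\in L^\infty\;.
\]
By order preservation, $\dd_{s,t}$ is the increasing limit of $\int(S_{s,t}R-S_{s,t}(-R))$ as $R\to\infty$. Together with \eqref{e:contr} and the independence of the increments of $B$, this gives
\begin{equation}\label{e:G}
\begin{gathered}
\osc G_{s,t}=\EE\,\dd_{s,t}\le\eta(t-s)\;,\qquad G_{s,t}(f)-G_{s,t}(g)\le\|(f-g)_+\|_1\;,\\
G_{0,t}(f)=\EE\,G_{s,t}(S_{0,s}f)\;.
\end{gathered}
\end{equation}

\subsection{Reflection at cone times}

Here we assume condition (i) of Theorem~\ref{thm:main}. Consider the closed convex cone
\[
\mC=\{y\in\RR^n\colon\psi(x)\cdot y\ge0\text{ for all }x\in\partial\mD\}\;,
\]
which contains $\ee$. Given $M,K>0$ and a continuous path $W\colon[0,1]\to\RR^n$ with $W_0=0$, let $\mT(W)$ be the set of $\tau\in[0,1]$ such that
\begin{equation}\label{e:T}
W_\tau-W_r\in\mC\ \text{ and }\ |W_r|\le K\quad\forall r\le\tau\;,\qquad\psi\cdot W_\tau\ge M\ \text{ on }\overline\mD\;.
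\end{equation}
We rely on the following theorem of Burdzy \cite{Bur85}. If $n\ge2$ and $\cos(\theta/2)<1/\sqrt n$, then almost surely there are times $0\le s_1<s_2$ such that an $n$-dimensional Brownian motion $W$ stays, during $(s_1,s_2)$, in a circular cone with vertex $W_{s_1}$ and opening angle $\theta$. Since the inequality is strict, a covering argument and rotation invariance show that this happens with positive probability for any prescribed axis.

\begin{lemma}\label{lem:cone}
For every $M>0$ there is a $K>0$ such that $\PP(\mT(W)\neq\emptyset)>0$ for a standard Brownian motion $W$.
\end{lemma}

\begin{proof}
Write $y=(y_1,y')$ and $\psi=(\psi_1,\psi')$. By \eqref{e:dom} there is a $\kappa>0$ such that $(n-1)\kappa^2<1$ and $|\psi'|<\kappa\psi_1$ on $\partial\mD$. Let $\mC_\kappa=\{y_1\ge\kappa|y'|\}$. Every nonzero $y\in\mC_\kappa$ satisfies $\psi\cdot y>0$ on $\partial\mD$, and so lies in the interior of $\mC$. For $n\ge2$ the opening angle of $\mC_\kappa$ satisfies $\cos(\theta/2)=\kappa(1+\kappa^2)^{-1/2}<1/\sqrt n$. By Burdzy's theorem and time reversal, with positive probability there are times $s<\tau$ such that $W_\tau-W_r\in\mC_\kappa$ for all $r\in[s,\tau]$. For $n=1$ the same is true, with $\tau$ the hitting time of $1$.

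By increasing $s$ we can arrange that $s$ is rational, that $\tau-s\le1/2$, that $|W_r-W_s|\le1$ on $[s,\tau]$, and that $W_s\ne W_\tau$. By countability and stationarity of the increments, there is then an $\ve\in(0,1)$ for which the following event has positive probability: for some $\tau\in[1/2,1]$,
\[
W_\tau-W_r\in\mC\ \text{ and }\ |W_r-W_{1/2}|\le1\quad\forall r\in[1/2,\tau]\;,\qquad W_\tau-W_{1/2}+y\in\mC\quad\forall|y|\le\ve\;.
\]
We intersect it with the event that $|W_r-2Nr\ee|\le\ve/2$ for all $r\le1/2$, which is independent of it and has positive probability. On the intersection, for $r\le1/2$ and some $|y|\le\ve$,
\[
W_\tau-W_r=(W_\tau-W_{1/2}+y)+(1-2r)N\ee\in\mC\;.
\]
Furthermore $|W_\tau-N\ee|\le2$, so $\psi\cdot W_\tau\ge N\min\psi_1-2\max|\psi|\ge M$ if $N$ is large. Thus \eqref{e:T} holds with $K=N+2$.
\end{proof}

The following coupling is the core of the proof.

\begin{lemma}\label{lem:swap}
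There exist a Brownian motion $B'$ and an event $E$ with $\PP(E)>0$, which depend neither on $\nu$ nor on $\psi_0$, with the following property. If $S'$ is the solution map driven by $B'$, then almost surely on $E$
\[
S'_{0,2}v_0\le S_{0,2}u_0\;,\qquad\forall u_0,v_0\in L^\infty\;.
\]
\end{lemma}

\begin{proof}
By \eqref{e:cdi} there is an $M$ such that all solutions are bounded by $M$ at time $1$ on the event $E_0=\{\sup_{[0,1]}|B|\le1\}$. Take $K$ from Lemma~\ref{lem:cone}, and then $\Lambda>0$ such that
\begin{equation}\label{e:Lambda}
\Lambda\min\psi_1\ge\Psi+\sup_{|y|\le2K}\big(\|\diver A(\psi\cdot y)\|_\infty+\|\Delta(\psi\cdot y)\|_\infty\big)\;.
\end{equation}
Define $W_r=B_{1+r}-B_1-\Lambda r\ee$ for $r\in[0,1]$, and $E=E_0\cap\{\mT(W)\neq\emptyset\}$. By independence, the Cameron--Martin theorem and Lemma~\ref{lem:cone}, we have $\PP(E)>0$.

Let $\tau=\min\mT(W)$, with $\tau=1$ if the set is empty. The set $\mT(W)$ is the zero set of a continuous adapted process, so $1+\tau$ is a stopping time. Define $B'$ by $\mathrm{d}B'=-\mathrm{d}B$ on $[1,1+\tau]$ and $\mathrm{d}B'=\mathrm{d}B$ at all other times. This is a Brownian motion by L\'evy's characterisation. Let $\mL'$ be the corresponding operator, and write $u_t=S_{0,t}u_0$ and $v'_t=S'_{0,t}v_0$.

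Fix a realisation in $E$. The comparison principle holds path by path, so we may use the anticipating barrier
\[
V_{1+r}=\psi\cdot(W_r-W_\tau)\;,\qquad r\in[0,\tau]\;.
\]
It satisfies $\partial_t(V-\psi\cdot B)=-\Lambda\psi_1$ and $\partial_t(-V-\psi\cdot B')=\Lambda\psi_1$. Since $|W_r-W_\tau|\le2K$, \eqref{e:Lambda} gives
\[
\mL V\le\psi_0\le\mL'(-V)\;.
\]
By \eqref{e:T} we have $V\le0$ on the boundary and $V_1\le-M$. Hence $u\ge V$ and $v'\le-V$ on $[1,1+\tau]$. But $V_{1+\tau}=0$, so
\[
v'_{1+\tau}\le0\le u_{1+\tau}\;.
\]
After time $1+\tau$ the two solutions are driven by the same noise, so they remain ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case (i)]
For $t\ge3$, by \eqref{e:G} and Lemma~\ref{lem:swap},
\[
G_{0,t}(v_0)-G_{0,t}(u_0)=\EE\big[G_{2,t}(S'_{0,2}v_0)-G_{2,t}(S_{0,2}u_0)\big]\le(1-\PP(E))\,\eta(t-2)\;.
\]
Taking suprema gives $\eta(t)\le(1-\PP(E))\eta(t-2)$, and hence $\eta(t)\le Ce^{-\mu t}$ for $t\ge1$. The almost sure bound follows from the Borel--Cantelli lemma along integer times, because $\dd_{0,t}$ is monotone in $t$.
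\end{proof}

\subsection{Transport to the boundary}

We write $w=u-v$ for the difference of two solutions and $b$ for the associated drift \eqref{e:b}. When $\nu$ is bounded from below we use the mechanism of \cite{DR22}, in the following form. It needs only Assumption~\ref{a:basic}.

\begin{lemma}\label{lem:diss}
For all $R,\nu_0>0$ there is a $c>0$ such that, for $\nu\ge\nu_0$, any two solutions that are bounded by $R$ on $[s,s+1]$ satisfy $\|w_{s+1}\|_1\le(1-c)\|w_s\|_1$.
\end{lemma}

\begin{proof}
We may assume that $s=0$ and $\mD\subseteq\{0\le x_1\le L\}$. Let $\lambda=\nu_0^{-1}(L+1+\max_{[-R,R]}|A'|)$ and
\[
q(t,x)=e^{-\lambda L}\big(e^{\lambda(x_1-(L+1)t)}-e^{-\lambda}\big)\;.
\]
Then $q\le1$ and $\partial_tq+b\cdot\nabla q+\nu\Delta q\ge0$. Moreover $q(1,\cdot)\le0$ and $q(0,\cdot)\ge e^{-\lambda L}(1-e^{-\lambda})$. Now apply Lemma~\ref{lem:kato} with $\chi=1-q$.
\end{proof}

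For small $\nu$ the contraction has to come from the flux. Assume condition (ii) of Theorem~\ref{thm:main}. Choose $x_*$ and $\delta>0$ such that $\psi_1>0$ on $[x_*-2\delta,x_*+2\delta]\subseteq(0,1)$, and set $I_+=(x_*,1)$ and $I_-=(0,x_*)$.

\begin{lemma}\label{lem:flush}
For every $M>0$ there exist $\nu_0>0$ and events $E_+,E_-$ of positive probability with the following property. The events are determined by $B|_{[0,3]}$ and depend neither on $\nu$ nor on $\psi_0$. For $\nu\le\nu_0$, on $E_\pm$, any two solutions with $\|u_0\|_\infty,\|v_0\|_\infty\le M$ satisfy
\[
\|w_3\|_1\le\|w_0\|_1-\frac{\delta^2}{16}\int_{I_\pm}|w_0|\;.
\]
\end{lemma}

\begin{proof}
The function $-u(t,1-x)$ solves an equation of the same type, with flux $A(-\,\cdot\,)$, modes $\psi(1-\cdot)$ and Brownian motion $-B$. So it suffices to construct $E_+$.

\textit{Choice of constants.} Set $\ell(t)=M+1+(\Psi+1)t$ and $M'=\ell(3)+2$. Since $A'(u)\ge a(u)\to\infty$ as $u\to\infty$, we can choose in turn $\beta\ge1$, $t_1$ and $K_1>1$ such that
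\[
A'\ge-\beta\ \text{ on }[-M',\infty)\;,\qquad t_1=\frac\delta{4\beta}\;,\qquad A'\ge1+\frac1{t_1}\ \text{ on }[K_1-M',\infty)\;.
\]
Let $\lambda=\beta+1/t_1$, $y_1=\lambda^{-1}\log K_1$ and $K=(1+\lambda)K_1$. Define the increasing $C^1$ profile $\Phi_0\colon\RR\to(0,K)$ by
\[
\Phi_0(y)=e^{\lambda y}\quad\text{for }y\le y_1\;,\qquad\Phi_0(y)=K_1+\lambda K_1(1-e^{y_1-y})\quad\text{for }y\ge y_1\;.
\]
For a $\Lambda>0$ to be fixed below, put
\[
\tilde\zeta_t=\psi\cdot(B_t-\Lambda t\ee)\;,\qquad E_+=\Big\{\sup_{0\le t\le3}|B_t-\Lambda t\ee|\le\ve\Big\}\;.
\]
Here $\ve>0$ is so small that $|\tilde\zeta|\le1$ and $|\partial_x\tilde\zeta|\max_{[-M',K]}|A'|+|\partial_x^2\tilde\zeta|\le1$ on $E_+$. We use barriers $V=\tilde\zeta-\ell+\Phi$ with $-1\le\Phi\le K$. On $E_+$ they satisfy $\Phi+1-M'\le V\le\Phi-M$, and they are sub-solutions as soon as
\begin{equation}\label{e:sub}
\partial_t\Phi+A'(V)\partial_x\Phi-\nu\partial_x^2\Phi\le\Lambda\psi_1\;.
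\end{equation}

\textit{Creation of a wave.} Let $\theta(t,x)\in[0,1]$ be smooth, equal to $0$ if $t=0$ or $|x-x_*|\ge2\delta$, and equal to $1$ if $t\ge t_1$ and $|x-x_*|\le\delta$. For $\Phi=K\theta$ the left side of \eqref{e:sub} is bounded uniformly in $\nu$ and $\Lambda$, and it vanishes for $|x-x_*|\ge2\delta$. We fix $\Lambda$ so large that \eqref{e:sub} holds. Since $V\le-M$ at $t=0$ and on the boundary, we obtain
\begin{equation}\label{e:wave}
u\ge\tilde\zeta-\ell+K\theta\qquad\text{on }[0,3]\times(0,1)\;.
\end{equation}

\textit{Propagation.} On $[t_1,3]\times(x_*,1)$ we take
\[
\Phi=\Phi_0\Big(\frac{\gamma(t)-x}\nu\Big)-1\;,\qquad\gamma(t)=\min\Big\{x_*+\frac{t-t_1}{t_1},\,1\Big\}\;.
\]
The left side of \eqref{e:sub} equals $\nu^{-1}\{(\dot\gamma-A'(V))\Phi_0'-\Phi_0''\}$. Where the argument of $\Phi_0$ is below $y_1$, we have $\dot\gamma-A'(V)\le\lambda$ and $\Phi_0''=\lambda\Phi_0'$. Where it is above $y_1$, we have $V\ge K_1-M'$, so that $\dot\gamma-A'(V)\le-1$, and $\Phi_0''=-\Phi_0'$. In both cases the expression is non-positive, so \eqref{e:sub} holds.

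We have $\Phi\le0$ at $t=t_1$ and at $x=1$, and $\Phi\le K$ at $x=x_*$. By \eqref{e:wave}, $V\le u$ on the parabolic boundary of $[t_1,3]\times(x_*,1)$, and hence inside it. Note that $\gamma=1$ from time $2t_1$ on. Combining this with \eqref{e:wave}, we get $u\ge-M'$ everywhere and $u\ge K_1-M'$ on $[2t_1,3]\times[x_*-\delta,1-\nu y_1]$. The same holds for $v$, so
\begin{equation}\label{e:drift}
b\ge-\beta\ \text{ everywhere}\;,\qquad b\ge1\ \text{ on }[2t_1,3]\times[x_*-\delta,1-\nu y_1]\;.
\end{equation}

\textit{Exit.} Define $\rho$ and $\sigma$ by $\rho(0)=0$ and
\[
\rho'(x)=\exp\Big\{\frac{\beta+1}\nu(x-1+\nu y_1)_+\Big\}\;,\qquad\sigma(t)=x_*-\delta+\beta(2t_1-t)_++(t-2t_1)_+\;.
\]
Choose $\nu_0$ such that $1-\nu y_1\ge x_*$ and $\rho(1)\le2$ for all $\nu\le\nu_0$. In the layer $x>1-\nu y_1$ we have $b\rho'+\nu\rho''\ge\rho'\ge1$, and outside it $b\rho'+\nu\rho''=b$. Let $q=\frac14(\rho-\sigma)_+^2$, which takes values in $[0,1]$ and vanishes for $x\le x_*-\delta$. By \eqref{e:drift},
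\[
\partial_tq+b\,\partial_xq+\nu\partial_x^2q\ge\tfrac12(\rho-\sigma)_+\big(-\dot\sigma+b\rho'+\nu\rho''\big)\ge0\;.
\]
Since $\sigma(3)\ge2$ we have $q(3,\cdot)=0$. Since $\sigma(0)=x_*-\delta/2$ we have $q(0,\cdot)\ge\delta^2/16$ on $I_+$. Lemma~\ref{lem:kato} with $\chi=1-q$ now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case (ii)]
We claim that there is a $c>0$ such that
\begin{equation}\label{e:step}
\EE\|S_{0,4}u_0-S_{0,4}v_0\|_1\le(1-c)\|u_0-v_0\|_1
\end{equation}
for all $u_0,v_0\in L^\infty$, all $\nu\in(0,1]$ and all $|\psi_0|\le\Psi$. By \eqref{e:cdi} there is an $M$ such that all solutions are bounded by $M$ at time $1$ on $E_0=\{\sup_{[0,1]}|B|\le1\}$. Take $\nu_0$ and $E_\pm$ from Lemma~\ref{lem:flush}.

Let $\nu\le\nu_0$. One of the intervals $I_\pm$ carries at least half of $\|w_1\|_1$. Conditionally on $B|_{[0,1]}$, we apply Lemma~\ref{lem:flush} on the time interval $[1,4]$ with the corresponding sign. This proves \eqref{e:step} with $c=\frac{\delta^2}{32}\PP(E_0)\min_\pm\PP(E_\pm)$. If instead $\nu\ge\nu_0$, then on $\{\sup_{[0,2]}|B|\le1\}$ all solutions are bounded by a fixed constant on $[1,2]$, and \eqref{e:step} follows from Lemma~\ref{lem:diss}.

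We iterate \eqref{e:step} from time $1$ for the solutions started from $\pm R$, and let $R\to\infty$. This gives $\eta(1+4j)\le(1-c)^j\eta(1)$, and we conclude as in case (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1f1s}]
Fix $t\in\ZZ$. Almost surely $\sum_{s<t}\dd_{s,t}<\infty$, and $\|S_{s-1,t}0-S_{s,t}0\|_1\le\dd_{s,t}$. So $S_{s,t}0$ converges in $L^1$ as $s\to-\infty$ to some $U_t$, which is bounded by \eqref{e:cdi}. By continuity $S_{t,t+1}U_t=U_{t+1}$, so $U$ extends to a solution for all real times. Two such solutions differ at time $t$ by at most $\dd_{s,t}$ for every $s<t$, hence they coincide. Finally $\|S_{0,t}u_0-U_t\|_1\le\dd_{0,t}$.
\end{proof}

\subsection{Non-negative modes}

Without condition (i) or (ii) we only reverse the order up to a small error. To do so we add a drift to the noise, as is done for generalised couplings \cite{HMS11}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
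Fix an even integer $T\ge2$, and set $K=T^{-1/2}$ and $\lambda_\ve=|\{\psi_1<\ve\}|$. Let $u_t=S_{0,t}u_0$ and $v_t=S_{0,t}v_0$. Let $v'$ be the solution started from $v_0$ and driven by $B_t+Kt\ee$ on $[0,T]$. Equivalently, $v'$ is driven by $B$, with $\psi_0$ replaced by $\psi_0+K\psi_1$. The relative entropy of the shifted Brownian motion on $[0,T]$ is $K^2T/2=1/2$. By Pinsker's inequality, the laws of $v_T$ and $v_T'$ are at total variation distance at most $1/2$. With $m_r=\|(u_r-v'_r)_+\|_1$, we deduce from \eqref{e:G} that for $t\ge T+1$
\begin{equation}\label{e:split}
\begin{aligned}
G_{0,t}(u_0)-G_{0,t}(v_0)&=\EE\big[G_{T,t}(u_T)-G_{T,t}(v'_T)\big]+\EE\big[G_{T,t}(v'_T)-G_{T,t}(v_T)\big]\\
&\le\EE\,m_T+\tfrac12\eta(t-T)\;.
\end{aligned}
\end{equation}

\textit{Bound on $m_T$.} Let $N_r=\{u_r>v'_r\}$. By Lemma~\ref{lem:kato}, $m$ is non-increasing and
\[
m_{j+1}\le m_j-K\int_j^{j+1}\!\!\int_{N_r}\psi_1\ud x\ud r\;.
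\]
Set $Y_j=\sup_{j-1\le r\le j+1}|B_r-B_{j-1}|$. We apply \eqref{e:cdi} from time $j-1$, with $\Psi+\|\psi_1\|_\infty$ in place of $\Psi$. This gives $\|u_r-v'_r\|_\infty\le C_0(1+Y_j)$ for $r\in[j,j+1]$ and $1\le j\le T-1$.

Call $j\in\{3,5,\dots,T-1\}$ good if $Y_j\le1$. If $j$ is good, then $m_r\le2C_0|N_r|$ on $[j,j+1]$. If in addition $m_T\ge4C_0\lambda_\ve$, then $|N_r|\ge2\lambda_\ve$ there, and so
\[
\int_{N_r}\psi_1\ge\ve(|N_r|-\lambda_\ve)\ge\frac\ve2|N_r|\ge\frac{\ve\,m_{j+1}}{4C_0}\;.
\]
Hence, in all cases,
\[
m_T\le4C_0\lambda_\ve+C_0|\mD|(1+Y_1)\prod_{j\text{ good}}\Big(1+\frac{K\ve}{4C_0}\Big)^{-1}\;.
\]
The variables $Y_1,Y_3,\dots$ are i.i.d., and $\PP(Y_1\le1)>0$. Since $K\ve\le1$ we obtain
\[
\EE\,m_T\le C\lambda_\ve+C(1-cK\ve)^{T/2-1}\le C\lambda_\ve+Ce^{-c\ve\sqrt T}\;.
\]

\textit{Iteration.} We take suprema in \eqref{e:split} and iterate, to get for $N\in\NN$
\[
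\eta(1+NT)\le2^{-N}\eta(1)+C\lambda_\ve+Ce^{-c\ve\sqrt T}\;.
\]
Given $t\ge1$, let $\varkappa=(\ve^2t)^{1/3}$. If $\varkappa\le4$, the claim follows from $\eta(t)\le\eta(1)$. Otherwise take $N=\lfloor\varkappa\rfloor$, and let $T$ be the largest even integer not exceeding $(t-1)/N$. As $(t-1)/N\ge t/(2\varkappa)\ge8$, we have $T\ge t/(4\varkappa)$. Hence $\ve\sqrt T\ge\varkappa/2$, which concludes the proof.
\end{proof}

The slow rate in Proposition~\ref{prop:ex} comes from the two caps of the disc in which the flux is almost tangent to the boundary.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $u^\pm_s=S_{0,s}(\pm\psi_1)$ and $V^\pm_s=(B_s\pm1)\psi_1$. The difference $y^\pm=V^\pm-u^\pm$ vanishes at time $0$ and on the boundary, and
\[
\mL V^\pm=(B\pm1)^2\psi_1\partial_1\psi_1+4\nu(B\pm1)\;.
\]
Lemma~\ref{lem:kato} with $\chi=1$ shows that $\sup_{s\le t}\EE\|y_s^\pm\|_1$ is bounded uniformly in $\nu$. Now set $r=1/(6t^2)$. Take a smooth $\chi=\chi(x_2)\in[0,1]$ that equals $1$ where $1-x_2^2\le r^2/2$ and vanishes where $1-x_2^2\ge r^2$. Then $b\cdot\nabla\chi=0$, and $|\partial_1\psi_1|\le2r$ on the support of $\chi$ in $\mD$. By Lemma~\ref{lem:kato},
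\[
\limsup_{\nu\to0}\EE\int\chi|y^\pm_t|\le2r\int_0^t(1+s)\ud s\int\chi\psi_1\le\frac12\int\chi\psi_1\;.
\]
Since $V^+-V^-=2\psi_1$, we conclude that $\liminf_{\nu\to0}\EE\|u^+_t-u^-_t\|_1\ge\int\chi\psi_1\ge cr^5$.
\end{proof}

\subsection{Lyapunov estimates}\label{sec:lyap}

We now fix $\nu$ and use only Assumption~\ref{a:basic}. In place of the excursion estimates of \cite{DR22} we weight the distance by a Lyapunov function, as in the weak Harris theorem of \cite{HMS11}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By density we may assume that $u_0,v_0\in L^\infty$. Set
\[
V_j=\|u_{2j}\|_2^2+\|v_{2j}\|_2^2\;,\qquad D_j=\|u_{2j}-v_{2j}\|_1\;,
\]
and write $\EE_j$ for the expectation conditional on the past up to time $2j$. We have $D_{j+1}\le D_j$, and $\EE_jV_{j+1}\le\vartheta V_j+C_0$ by \eqref{e:lyap}. Let $V_*=2C_0/(1-\vartheta)$. By Lemma~\ref{lem:sup} and Markov's inequality there is an $R$ such that, on $\{V_j\le V_*\}$, both solutions are bounded by $R$ on $[2j+1,2j+2]$ with conditional probability at least $1/2$. Lemma~\ref{lem:diss} then provides a $q\in(0,1)$ such that $\EE_jD_{j+1}\le(1-q)D_j$ on $\{V_j\le V_*\}$.

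Let $\beta=q/(2C_0)$. Then
\[
\EE_j\big[D_{j+1}(1+\beta V_{j+1})\big]\le D_j\cdot\begin{cases}1-\frac q2+\beta\vartheta V_j&\text{if }V_j\le V_*\;,\\[2pt]1+\beta\frac{1+\vartheta}2V_j&\text{if }V_j>V_*\;.\end{cases}
\]
In both cases the right side is at most $\vartheta'D_j(1+\beta V_j)$, where
\[
\vartheta'=\max\Big\{1-\frac q2\,,\ \vartheta\,,\ \frac{1+\beta(1+\vartheta)V_*/2}{1+\beta V_*}\Big\}<1\;.
\]
Hence $\EE D_j\le(\vartheta')^j(1+\beta V_0)D_0$, and \eqref{e:fixed} follows by \eqref{e:contr}.

By order preservation, the supremum over $\|u_0\|_\infty,\|v_0\|_\infty\le R$ is attained at $u_0=R$, $v_0=-R$. So the almost sure statement follows from \eqref{e:fixed} and the Borel--Cantelli lemma, applied for each $R\in\NN$. Finally, under Assumption~\ref{a:coerc} we apply \eqref{e:fixed} from time $1$ to $S_{0,1}(\pm R)$. By \eqref{e:cdi} the third moments of $\|S_{0,1}(\pm R)\|_\infty$ are bounded uniformly in $R$, and the last claim follows as $R\to\infty$.
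\end{proof}

\end{document}
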